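\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\divG}{\operatorname{div}_{\Gamma}}
\newcommand{\gradG}{\nabla_{\Gamma}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The Stokes problem on embedded surfaces:\\ A short proof of well-posedness}
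\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The variational Stokes problem on a closed $C^2$ hypersurface of $\R^n$ is well-posed modulo Killing fields and constant pressures. We give a short and self-contained proof of this theorem of Jankuhn, Olshanskii and Reusken. Velocity and pressure are extended to a tubular neighborhood with the same cutoff function. One chain rule formula then reduces the estimates for both unknowns to Plancherel's theorem in $\R^n$, and one compactness argument completes the proof. No elliptic regularity on the surface, Bochner identity or saddle point theory is needed. The surface Korn inequality, the inf-sup condition and the well-posedness of the constrained and penalized formulations follow as corollaries.
\end{abstract}

\section{Introduction}
The surface Stokes equations describe the slow tangential flow of a viscous film or membrane of fixed shape. Their well-posedness on closed $C^2$ hypersurfaces was proved by Jankuhn, Olshanskii and Reusken \cite[Theorem~4.3]{JOR}. This result underlies much subsequent analysis and numerical work, e.g.~\cite{OQRY,NS}. The proofs known to us establish a Korn inequality for the velocity and an inf-sup condition for the pressure as two separate results, and then apply the theory of saddle point problems.

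In \cite{JOR} the Korn inequality is obtained from Korn's second inequality in Euclidean domains by a calculation in local coordinates; for related results see \cite{ChenJost,Duduchava}. A shorter route is the Bochner identity, see, e.g., \cite{Ma} and \cite[Lemma~B.3]{SSW}. It rests on the commutation of second covariant derivatives, and on a $C^2$ surface it requires an additional approximation argument, cf.~\cite[Section~2.3]{NS}. A third route extends the velocity to a thin shell and invokes Korn's inequality in the shell \cite[Appendix~C]{LM}, \cite[Lemma~4.8]{Miura18}. The inf-sup condition is deduced in \cite{JOR} from the $H^2$-regularity of the Laplace--Beltrami equation; see also \cite[Proposition~4.1]{BNS}. The deduction is short, but the regularity theorem contains the actual work. Alternatively, Miura \cite[Section~6]{Miura20} proves a Ne\v{c}as inequality on surfaces in $\R^3$ by a partition of unity, local coordinates and the Fourier transform in the plane. For smooth surfaces, a parametrix built from Stokeslets is given in \cite{GHGW}.

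This paper simplifies the proof in two ways. The first is that \emph{one formula yields both estimates}. This formula, \eqref{chain} below, is the chain rule in a tubular neighborhood. Its symmetric part gives the velocity estimate and its trace gives the pressure estimate. It involves only first derivatives of the fields and no derivatives of the curvature, so it applies directly to $H^1$ fields on a $C^2$ surface, in any dimension. The velocity estimate is a variant of the shell argument of \cite{LM,Miura18}, in which a cutoff replaces Korn's inequality in the shell by an identity in $\R^n$. For the pressure we solve a constant coefficient equation in $\R^n$ and average the solution along the normals. Normal averages are a standard tool for thin domains, cf.~\cite{Miura18}, but we have not seen this proof of the pressure estimate elsewhere.

The second simplification is that we never need coercivity or an inf-sup condition as intermediate results. Both estimates are proved only up to compact terms. These terms are removed together, by applying the classical Peetre--Tartar argument (cf.~\cite[Lemma~A.38]{EG}) to the self-adjoint Stokes operator as a whole. Apart from basic calculus on $\Gamma$ and Hilbert space theory, the proof uses only the theorems of Plancherel and Rellich.

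Section~\ref{s_prelim} fixes the notation and records the chain rule formula. The theorem is proved in section~\ref{s_Stokes}. In section~\ref{s_other} we deduce the results of \cite{JOR} for formulations in which the velocity is not required to be tangential.

\section{Preliminaries}\label{s_prelim}
Throughout, $\Gamma\subset\R^n$, $n\ge3$, is a compact connected $C^2$ hypersurface without boundary, with unit normal $\bn\in C^1(\Gamma)^n$, and $\bP=\bI-\bn\bn^T$. Matrices carry the Frobenius norm $|\cdot|$, and $\sym A=\frac12(A+A^T)$. The norm and scalar product of $L^2(\Gamma)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Constants $c$ depend only on $\Gamma$ and on the viscosity $\mu>0$.

\subsection{Tangential calculus}
For $\bv\in H^1(\Gamma)^n$, let $\nabla_P\bv$ be the matrix whose rows are the tangential gradients of the components of $\bv$. We set
\[
 \gradG\bv=\bP\nabla_P\bv,\qquad E_s(\bv)=\sym\gradG\bv,\qquad \divG\bv=\tr\nabla_P\bv=\tr E_s(\bv),
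\]
and $\|\bv\|_1^2=\|\bv\|^2+\|\nabla_P\bv\|^2$. The Weingarten mapping $\bH=\nabla_P\bn$ and its trace $\kappa$ are continuous. The space of tangential fields is
\[
 V_T=\{\,\bv\in H^1(\Gamma)^n~|~\bv\cdot\bn=0\,\}.
\]
Differentiating $\bu\cdot\bn=0$ and $\bw=\bP\bw+(\bw\cdot\bn)\bn$ gives, for $\bu\in V_T$ and $\bw\in H^1(\Gamma)^n$,
\begin{equation}\label{product}
 \nabla_P\bu=\gradG\bu-\bn\bu^T\bH,\qquad \divG\bw=\divG(\bP\bw)+\kappa\,\bw\cdot\bn.
\end{equation}
We also recall that, for $p\in L^2(\Gamma)$,
\begin{equation}\label{const}
 (p,\divG\bv)=0\quad\text{for all}~~\bv\in V_T\qquad\text{iff}\qquad p~\text{is constant}.
\end{equation}
One direction is the divergence theorem, see, e.g., \cite[Section~2]{DE}. The other says that a function with zero weak gradient is constant. Indeed, let $\varphi$ be a local parametrization with area element $m$, and let $\bZ$ be a smooth compactly supported field on its domain. The field $\bv$ with $\bv\circ\varphi=m^{-1}(\nabla\varphi)\bZ$ is in $V_T$ and satisfies $(\divG\bv)\circ\varphi=m^{-1}\Div\bZ$. Hence $p\circ\varphi$ has zero distributional gradient, and $p$ is constant since $\Gamma$ is connected.

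\subsection{The ambient space}
For small $\delta>0$ the mapping $(y,t)\mapsto y+t\bn(y)$ is a $C^1$ diffeomorphism from $\Gamma\times(-\delta,\delta)$ onto a neighborhood $\Omega$ of $\Gamma$, with Jacobian $\det(\bI+t\bH)$. We fix $\delta$ so small that
\begin{equation}\label{delta}
 |t\bH|\le\tfrac16,\qquad \tfrac12\le\det(\bI+t\bH)\le2\qquad\text{for}~~|t|\le\delta.
\end{equation}
Functions on $\Omega$ are regarded as functions of $(y,t)$. The norm $\tn{G}^2:=\int_{-\delta}^{\delta}\|G(\cdot,t)\|^2\,dt$ satisfies
\begin{equation}\label{norms}
 \tfrac12\|G\|_{L^2(\Omega)}^2\le\tn{G}^2\le2\|G\|_{L^2(\Omega)}^2.
\end{equation}
We also fix a cutoff $\chi\in C_c^\infty(-\delta,\delta)$ with $\int\chi^2\,dt=1$. A function $g$ on $\Gamma$ has the \emph{extension} $\chi g=\chi(t)g(y)$, taken to be zero outside $\Omega$. A function $G$ on $\Omega$ has the \emph{average} $MG:=\int\chi(t)G(\cdot,t)\,dt$ on $\Gamma$. Clearly,
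\begin{equation}\label{avg}
 \tn{\chi g}=\|g\|,\qquad M(\chi g)=g,\qquad \|MG\|\le\tn{G}.
\end{equation}
Extension and averaging preserve $H^1$ and commute with $\nabla_P$, where on $\Omega$ the operator $\nabla_P$ acts in $y$ for fixed $t$.

Let $\bW\in H^1(\Omega)^n$, and let $\nabla\bW$ be its Euclidean Jacobian. By the chain rule, $\nabla_P\bW=\nabla\bW(\bP+t\bH)$ and $\partial_t\bW=(\nabla\bW)\bn$. In particular, $|\nabla_P\bW|\le\frac76|\nabla\bW|$. Since $\bP+\bn\bn^T=\bI$, we obtain the basic formula
\begin{equation}\label{chain}
 \nabla\bW=\nabla_P\bW+(\partial_t\bW)\,\bn^T-t\,(\nabla\bW)\bH.
\end{equation}

Finally, we need two consequences of Plancherel's theorem. From $2|\sym(\ba\xi^T)|^2=|\ba|^2|\xi|^2+|\ba\cdot\xi|^2$, for $\ba\in\mathbb C^n$ and $\xi\in\R^n$, we get
\begin{equation}\label{flat1}
 \|\nabla\bU\|_{L^2(\R^n)}^2\le2\|\sym\nabla\bU\|_{L^2(\R^n)}^2\quad\text{for all}~~\bU\in H^1(\R^n)^n.
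\end{equation}
For $Q\in L^2(\R^n)$, the formula $\hat\psi=(1+|\xi|^2)^{-1}\hat Q$ defines $\psi\in H^2(\R^n)$ with $\psi-\Delta\psi=Q$ and
\begin{equation}\label{flat2}
 \|\psi\|_{L^2(\R^n)}^2+2\|\nabla\psi\|_{L^2(\R^n)}^2+\|\nabla^2\psi\|_{L^2(\R^n)}^2=\|Q\|_{L^2(\R^n)}^2.
\end{equation}

\section{Well-posedness of the surface Stokes problem}\label{s_Stokes}
Let $E=\{\,\bu\in V_T~|~E_s(\bu)=0\,\}$ be the space of Killing fields, $V_T^0$ its orthogonal complement in $V_T$, and $L_0^2(\Gamma)$ the space of $L^2$ functions with mean zero. Define
\[
 a(\bu,\bv)=2\mu\big(E_s(\bu),E_s(\bv)\big),\qquad b(\bv,p)=-(p,\divG\bv).
\]
For $f\in V_T'$ vanishing on $E$, the Stokes problem asks for $(\bu,p)\in V_T^0\times L_0^2(\Gamma)$ with
\begin{equation}\label{Stokes}
\begin{aligned}
 a(\bu,\bv)+b(\bv,p)&=f(\bv)&&\text{for all}~~\bv\in V_T,\\
 b(\bu,q)&=0&&\text{for all}~~q\in L^2(\Gamma).
\end{aligned}
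\end{equation}
We first use the symmetric part of \eqref{chain}.

\begin{lem}\label{lemU}
For all $\bu\in V_T$ we have $\|\bu\|_1\le c\,(\|E_s(\bu)\|+\|\bu\|)$.
\end{lem}
\begin{proof}
Take $\bU:=\chi\bu\in H^1(\R^n)^n$. By \eqref{chain} and \eqref{product},
\[
 \nabla\bU=\chi\gradG\bu+\bR-t\,(\nabla\bU)\bH,\qquad \bR:=\chi'\bu\bn^T-\chi\bn\bu^T\bH,
\]
and $\tn{\bR}\le c\|\bu\|$. From \eqref{norms} and \eqref{flat1} we get $\tn{\nabla\bU}^2\le8\tn{\sym\nabla\bU}^2$. Hence, by \eqref{delta},
\[
 \tn{\nabla\bU}\le3\tn{\sym\nabla\bU}\le3\|E_s(\bu)\|+c\|\bu\|+\tfrac12\tn{\nabla\bU}.
\]
Absorb the last term, and note that $\|\nabla_P\bu\|=\tn{\nabla_P\bU}\le\frac76\tn{\nabla\bU}$.
\end{proof}

Next we use the trace of \eqref{chain}.

\begin{lem}\label{lemP}
There is a compact linear operator $K:L^2(\Gamma)\to H^1(\Omega)$ such that
\[
 \|p\|\le c\,\big(\|b(\cdot,p)\|_{V_T'}+\|Kp\|_{H^1(\Omega)}\big)\quad\text{for all}~~p\in L^2(\Gamma).
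\]
\end{lem}
\begin{proof}
Solve $\psi-\Delta\psi=\chi p$ in $\R^n$ and set $Kp:=\psi|_\Omega$. By \eqref{flat2} and Rellich's theorem on a ball containing $\Omega$, the operator $K$ is compact. Let $\bW:=-\nabla\psi$, written as a column. By \eqref{norms} and \eqref{flat2}, both $\tn{\bW}$ and $\tn{\nabla\bW}$ are at most $2\|p\|$. Hence
\[
 \bv:=\bP M\bW\in V_T\qquad\text{satisfies}\qquad\|\bv\|_1\le c\|p\|.
\]
The trace of \eqref{chain} gives
\[
 \chi p=\psi+\Div\bW=\psi+\divG\bW+\partial_t\bW\cdot\bn-t\tr\big((\nabla\bW)\bH\big).
\]
We apply $M$, integrate the $\partial_t$ term by parts, and use \eqref{product} with $\bw=M\bW$:
\[
 p-\divG\bv=\int_{-\delta}^{\delta}\big(\chi\psi+(\kappa\chi-\chi')\,\bW\cdot\bn\big)\,dt-M\big[t\tr\big((\nabla\bW)\bH\big)\big].
\]
The $L^2(\Gamma)$ norm of the integral is at most $c\|Kp\|_{H^1(\Omega)}$. By \eqref{delta} and \eqref{avg}, that of the last term is at most $\frac16\tn{\nabla\bW}\le\frac13\|p\|$. Therefore
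\[
 \|p\|^2=-b(\bv,p)+(p,p-\divG\bv)\le\big(c\|b(\cdot,p)\|_{V_T'}+c\|Kp\|_{H^1(\Omega)}+\tfrac13\|p\|\big)\|p\|,
\]
and the result follows.
\end{proof}

\begin{thm}\label{Th1}
Let $\Gamma$ be a closed connected $C^2$ hypersurface. For every $f\in V_T'$ vanishing on $E$, problem \eqref{Stokes} has a unique solution, and $\|\bu\|_1+\|p\|\le c\|f\|_{V_T'}$.
\end{thm}
\begin{proof}
On the Hilbert space $X=V_T\times L^2(\Gamma)$ define the bounded self-adjoint operator $S$ by
\begin{equation}\label{defS}
 \big(S(\bu,p),(\bv,q)\big)_X=a(\bu,\bv)+b(\bv,p)+b(\bu,q).
\end{equation}
Note that
\begin{equation}\label{energy}
 \big(S(\bu,p),(\bu,-p)\big)_X=2\mu\|E_s(\bu)\|^2.
\end{equation}
If $S(\bu,p)=0$, then $\bu\in E$ by \eqref{energy}, and so $p$ is constant by \eqref{const}. Conversely, all such pairs are annihilated by $S$, since $\divG\bu=\tr E_s(\bu)$. Thus the kernel of $S$ is $N=E\times\R$, and $N^\perp=V_T^0\times L_0^2(\Gamma)$. We claim that
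\begin{equation}\label{main}
 \|z\|_X\le c\|Sz\|_X\quad\text{for all}~~z\in N^\perp.
\end{equation}
Otherwise there are $z_k=(\bu_k,p_k)\in N^\perp$ with $\|z_k\|_X=1$ and $Sz_k\to0$. We pass to a weakly convergent subsequence. Its limit lies in $N\cap N^\perp$ and is therefore zero. By compactness, $\|\bu_k\|\to0$ and $Kp_k\to0$. By \eqref{energy}, $\|E_s(\bu_k)\|\to0$, so Lemma~\ref{lemU} gives $\|\bu_k\|_1\to0$. Taking $q=0$ in \eqref{defS} we then get $\|b(\cdot,p_k)\|_{V_T'}\to0$, so Lemma~\ref{lemP} gives $\|p_k\|\to0$. This contradicts $\|z_k\|_X=1$.

By \eqref{main} the range of $S$ is closed, and by self-adjointness it equals $N^\perp$. Hence $S$ is an isomorphism of $N^\perp$. Problem \eqref{Stokes} reads $Sz=F$, where $F\in X$ represents the functional $(\bv,q)\mapsto f(\bv)$. Since $f$ vanishes on $E$, we have $F\in N^\perp$, which completes the proof.
\end{proof}

\begin{rem}
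Lemmas~4.1 and~4.2 of \cite{JOR} are the cases $z=(\bu,0)$ and $z=(0,p)$ of \eqref{main}. Indeed, $\|S(\bu,0)\|_X\le c\|E_s(\bu)\|$ and $b(\cdot,p)$ vanishes on $E$, so that
\[
 \|\bu\|_1\le c\|E_s(\bu)\|\quad\text{for}~~\bu\in V_T^0,\qquad
 \|p\|\le c\sup_{\bv\in V_T^0}\frac{b(\bv,p)}{\|\bv\|_1}\quad\text{for}~~p\in L_0^2(\Gamma).
\]
\end{rem}

\section{Formulations with a Lagrange multiplier or a penalty term}\label{s_other}
The other well-posedness results of \cite{JOR} reduce to Theorem~\ref{Th1} once the normal velocity is eliminated. Let $V_\ast$ consist of the fields $\bu=\bu_T+u_N\bn$ with $\bu_T\in V_T$ and $u_N\in L^2(\Gamma)$, with the product norm. Let $V_\ast^0$ be the subspace with $\bu_T\in V_T^0$. The form $a$ is extended to $V_\ast$ by
\[
 a(\bu,\bv)=2\mu\big(E_s(\bu_T)+u_N\bH,\;E_s(\bv_T)+v_N\bH\big).
\]
Let $f\in V_\ast'$ vanish on $E$, and let $\tau>0$. We seek $(\bu,p)\in V_\ast^0\times L_0^2(\Gamma)$ with $b(\bu_T,\cdot)=0$ such that one of the following holds for all $\bv\in V_\ast$:
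\begin{align}
 a(\bu,\bv)+(\lambda,v_N)+b(\bv_T,p)&=f(\bv),\label{L}\\
 a(\bu_T,\bv_T)+\tau(u_N,v_N)+b(\bv_T,p)&=f(\bv_T),\label{A}\\
 a(\bu,\bv)+\tau(u_N,v_N)+b(\bv_T,p)&=f(\bv_T).\label{B}
\end{align}
In \eqref{L}, $\lambda\in L^2(\Gamma)$ is a further unknown, and we add the constraint $(\nu,u_N)=0$ for all $\nu\in L^2(\Gamma)$. Denote the solution of \eqref{Stokes} by $(\bu^\ast,p^\ast)$.

\begin{cor}
Problems \eqref{L} and \eqref{A} are well-posed, and their solutions satisfy $(\bu,p)=(\bu^\ast,p^\ast)$. For large $\tau$, problem \eqref{B} is well-posed and
\[
 \|\bu_T-\bu^\ast\|_1+\|u_N\|+\|p-p^\ast\|\le c\,\tau^{-1}\|f\|_{V_T'}.
\]
\end{cor}
\begin{proof}
In \eqref{L} the constraint means $u_N=0$, and tangential test fields then give \eqref{Stokes}. Normal test fields give $(\lambda,v_N)=f(v_N\bn)-2\mu(\bH:E_s(\bu_T),v_N)$, which determines $\lambda$ with $\|\lambda\|\le c\|f\|_{V_\ast'}$. Problem \eqref{A} splits into $u_N=0$ and \eqref{Stokes}.

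In \eqref{B}, normal test fields give
\[
 u_N=-\frac{2\mu\,\bH:E_s(\bu_T)}{\tau+2\mu|\bH|^2}.
\]
Tangential test fields then give \eqref{Stokes} with the additional term $2\mu(u_N,\bH:E_s(\bv_T))$. As a bilinear form in $\bu_T$ and $\bv_T$, this term has norm at most $c\tau^{-1}$ and vanishes for $\bv_T\in E$. It therefore perturbs the isomorphism $S$ of $N^\perp$ by an operator on $N^\perp$ of norm at most $c\tau^{-1}$. The Neumann series and the formula for $u_N$ yield the result.
\end{proof}

This contains Theorems~5.1 and~6.1 of \cite{JOR}, where the error for \eqref{B} is bounded by $c\tau^{-1/2}\|f\|$. We claim no novelty for the rate $\tau^{-1}$; see \cite{OQRY} for the further analysis of this penalty formulation.

\section{Conclusions and outlook}
On a closed $C^2$ hypersurface, both estimates behind the well-posedness of the Stokes problem follow from the chain rule \eqref{chain} and Plancherel's theorem in the ambient space. The geometry enters the constants in Lemmas~\ref{lemU} and~\ref{lemP} only through the dimension, the width $\delta$ and the bound \eqref{delta} on the curvature. This may be useful for evolving surfaces. The constant in Theorem~\ref{Th1} comes from a compactness argument, as it does in \cite{JOR}, and is not explicit.

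\end{document}
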